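\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Transition to longitudinal instability of detonation waves gives rise to global branches of galloping solutions}
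\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Texier and Zumbrun proved that small time-periodic, or ``galloping'', solutions of the reacting Navier--Stokes equations bifurcate from a strong detonation when a single simple pair of eigenvalues crosses the imaginary axis with nonzero speed. We allow any number of pairs to cross, with any multiplicities, resonances and speeds, and we continue the branch globally. We show that it cannot be lost by blow-up: all galloping detonations of bounded period, whatever their width, are uniformly smooth and uniformly far from vacuum and from zero temperature. As a result, the branch leaves the parameter range, has unbounded period, sheds a front with a different end state, or returns to a steady detonation. The proof combines an equivariant degree argument with large-amplitude estimates based on entropy production.
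\end{abstract}

\section{Introduction}

A detonation that loses longitudinal stability is typically seen to pulsate, and the pulsations found in computations are often large \cite{FW,BMR}. The rigorous theory, by contrast, is local. Hopf bifurcation from viscous shocks was established in \cite{TZ1,SS} for strictly parabolic systems, in \cite{TZ2} for physical viscosity, and in \cite{PYZ} in the presence of $O(2)$ symmetry. Stability of time-periodic shocks is studied in \cite{SS,BSZ}. For the reacting Navier--Stokes equations, Texier and Zumbrun \cite{TZ3} obtained a $C^1$ curve of small galloping detonations, assuming that a single simple pair of eigenvalues crosses the imaginary axis transversally. We know of no earlier result that follows such a branch away from the bifurcation point.

Our aim is to show that \emph{a change in the number of unstable eigenvalues produces a global branch of galloping detonations, and that the amplitude cannot blow up along this branch while the period and the parameters stay bounded}. For ordinary differential equations, global Hopf theorems go back to \cite{AY,CMY,I}. They do not apply directly here. The essential spectrum touches the imaginary axis, the system is quasilinear and only partially parabolic, and compactness may be lost both at spatial infinity and through the formation of vacuum.

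\subsection{The reacting Navier--Stokes equations}

We use Lagrangian coordinates in a frame moving with speed $s>0$, and write $D=\partial_t-s\partial_x$. The specific volume, velocity, temperature and reactant fraction $U=(\tau,u,\theta,z)$ of an ideal gas satisfy
\begin{equation}\label{rNS}
\left\{\begin{aligned}
D\tau&=u_x, &\qquad cD\theta&=(\kappa\theta_x/\tau)_x+\sigma u_x+qr,\\
Du&=\sigma_x, & Dz&=(dz_x/\tau^2)_x-r,
\end{aligned}\right.
\end{equation}
where
$$p=R\theta/\tau,\qquad \sigma=\nu u_x/\tau-p,\qquad r=\phi(\theta)z$$
are the pressure, the stress and the reaction rate, and $c,R>0$ are fixed. This is the system of \cite{TZ3}, with $R=c\Gamma$ and with the rate constant absorbed in $\phi$. We put $\gamma=1+R/c$ and reserve the letter $T$ for the period.

\subsection{Assumptions}

The following assumptions describe the exothermic strong detonations of \cite{TZ3}. They are in force throughout.

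\begin{ass}
The positive constants $s,\nu,\kappa,d,q,\theta_i$, the function $\phi$ and the end states $U_\pm$ depend smoothly on a parameter $\e$ in an open interval $I$. The function $\phi$ is smooth and is bounded locally uniformly in $\e$. It is zero for $\theta\le\theta_i$ and positive for $\theta>\theta_i$.
\end{ass}

\begin{ass}
The end states satisfy $\tau_\pm>0$, $z_-=0$, $z_+=1$, $0<\theta_+<\theta_i<\theta_-$, the Lax inequalities $\gamma p_+/\tau_+<s^2<\gamma p_-/\tau_-$, and the Rankine--Hugoniot relations.
\end{ass}

After adding a constant to $u$, the Rankine--Hugoniot relations say that both end states solve
\begin{equation}\label{RH}
u=-s\tau,\qquad p+s^2\tau=P,\qquad (c+R)\theta+\tfrac12s^2\tau^2+qz=H
\end{equation}
for certain constants $P,H$. For given $z\in[0,1]$ this is a quadratic equation for $\tau$. Its smaller root is subsonic ($\gamma p>s^2\tau$) and its larger root is supersonic.

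\subsection{Steady and galloping detonations}

\begin{defi}
A \emph{periodic front} is a smooth solution of \eqref{rNS} on $\R^2$ with $\tau,\theta>0$, periodic in $t$, such that $(U,U_x)$ tends to $(U_+,0)$ as $x\to+\infty$ and to $(U^\flat,0)$ as $x\to-\infty$, uniformly in $t$, for some constant state $U^\flat$. It is a \emph{detonation} if $U^\flat=U_-$. A detonation is \emph{steady} if $U_t\equiv0$ and \emph{galloping} otherwise.
\end{defi}

No rate of convergence is assumed. A steady detonation has $u=-s\tau$ and is a connecting orbit of
\begin{equation}\label{tw}
\begin{aligned}
s\nu\tau'&=\tau(P-s^2\tau)-R\theta, &\qquad dz'/\tau^2&=Y-sz,\\
\kappa\theta'/\tau&=s(H-c\theta-P\tau+\tfrac12s^2\tau^2)-qY, & Y'&=\phi(\theta)z.
\end{aligned}
\end{equation}
At $U_\pm$ the linearization of \eqref{tw} is block triangular. The $(\tau,\theta)$ block has determinant $c\tau(s^2\tau-\gamma p)/(\nu\kappa)$, and its trace is negative at $U_+$. So it is a saddle at $U_-$ and a sink at $U_+$. The $(z,Y)$ block is a saddle at $U_-$ and has eigenvalues $-s\tau_+^2/d$ and $0$ at $U_+$. We keep the name given in \cite{TZ3} to the transversality of a steady detonation:
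\begin{itemize}
\item[(H4)] The two-dimensional unstable manifold of $U_-$ and the three-dimensional stable manifold of $U_+$ meet transversally along the orbit.
\end{itemize}

\subsection{The Evans function}

Let $L$ be the linearization of \eqref{rNS} at a steady detonation, acting in $L^2(\R)$. We call the detonation \emph{neutral} if $L$ has a nonzero imaginary eigenvalue. For a family $\bar U^\e$ we speak likewise of neutral values of $\e$. We denote by $N(\e)$ the number of eigenvalues of $L(\e)$ in $\Re\lambda>0$, counted with algebraic multiplicity.

\begin{prop}[{\cite[Theorem 4]{LZ}, \cite[\S1.6, \S3.1]{TZ3}}]\label{evans}
The Evans function of a smooth family of steady detonations is continuous in $(\e,\lambda)$ and analytic in $\lambda$ near $\{\Re\lambda\ge0\}$. Its nonzero roots in $\Re\lambda\ge0$ are the nonzero eigenvalues of $L(\e)$ there. Under {\rm(H4)}, $\lambda=0$ is a simple root.
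\end{prop}

We use only one consequence. If (H4) holds on a compact parameter interval, there is $\lambda_0>0$ such that no $L(\e)$ has an eigenvalue with $\Re\lambda\ge0$ and $0<|\lambda|\le\lambda_0$.

\subsection{Results}

\subsubsection{A priori bounds}

Our first result concerns all detonations, whether or not they come from a bifurcation.

\begin{theo}\label{bounds}
Let $I_1\subset I$ be compact and let $T_1<\infty$. There are positive constants $C,C_\alpha,\eta$ such that every detonation with $\e\in I_1$ and period $T\le T_1$ satisfies, on $\R^2$,
\begin{equation}\label{apriori}
C^{-1}\le\tau,\theta\le C,\qquad 0\le z\le1,\qquad |\partial^\alpha U|\le C_\alpha\quad\text{for all }\alpha\in\mathbb N^2 .
\end{equation}
Moreover, for each such detonation $\partial^\alpha(U-U_\pm)=O(e^{-\eta|x|})$ as $x\to\pm\infty$.
\end{theo}

\subsubsection{Global bifurcation}

Let $\av{\cdot}$ denote the mean over a period. Fix a smooth nondecreasing function $\chi$, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Exactly one spatial translate of a detonation satisfies
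\begin{equation}\label{phase}
\int_\R\av{z-\chi}\,dx=0 .
\end{equation}
Consider the triples $(\e,T,U)$ in which $U$ is a detonation satisfying \eqref{phase} and $T>0$ is a period of $U$, not necessarily the least one. Convergence of triples means convergence of $(\e,T)$ in $I\times(0,\infty)$ and uniform convergence of $U(x,Tt)$. Let $\cG$ be the set of galloping triples and $\overline\cG$ its closure.

\begin{theo}\label{main}
Let $\{\bar U^\e\}$, $\e\in I_0=[\e_0,\e_1]\subset I$, be a smooth family of steady detonations satisfying {\rm(H4)}. Assume that $\e_0,\e_1$ are not neutral, that the neutral values fill no interval, and that
$$N(\e_0)\ne N(\e_1).$$
Then there are $\e_*\in(\e_0,\e_1)$ and an eigenvalue $i\omega_*$ of $L(\e_*)$, $\omega_*>0$, such that the triple $(\e_*,2\pi/\omega_*,\bar U^{\e_*})$ lies in $\overline\cG$, and its connected component $\cC$ in $\overline\cG$ has at least one of the following properties.
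\begin{itemize}
\item[\rm(i)] The values of $\e$ on $\cC$ lie in no compact subset of $I$.
\item[\rm(ii)] The period $T$ is unbounded on $\cC$.
\item[\rm(iii)] The wave splits: there are galloping triples $(\e_n,T_n,U_n)\in\cC$, with $\e_n\to\e\in I$ and $T_n$ bounded, such that translates of $U_n$ converge locally uniformly to a periodic, possibly steady, front with $U^\flat\ne U_\pm$.
\item[\rm(iv)] $\cC$ contains a neutral steady detonation that does not belong to the family over $I_0$.
\end{itemize}
\end{theo}

Nothing is assumed about steady detonations outside $I_0$, not even their existence. Under the hypotheses of the Hopf theorem of \cite{TZ3}, Theorem \ref{main} applies on a small interval around the crossing, and it continues the local curve found there. For a general loss of stability we have the following.

\begin{cor}
Let $\{\bar U^\e\}$ be a smooth family satisfying {\rm(H4)} near $\e=0$, whose neutral values fill no interval. Assume that $L(\e)$ has a nonzero eigenvalue in $\Re\lambda\ge0$ when $\e>0$, and none when $\e<0$. Then galloping detonations bifurcate from $\bar U^0$, with periods tending to $2\pi/\omega_*$ for some eigenvalue $i\omega_*$ of $L(0)$, $\omega_*>0$.
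\end{cor}

\begin{proof}
Apply Theorem \ref{main} on $[-\e_1,\e_1]$, for non-neutral $\e_1\downarrow0$. The frequencies stay in a compact subset of $(0,\infty)$, by Proposition \ref{evans} and Lemma \ref{modes}(b) below.
\end{proof}

\begin{rem}\rm
The state $U^\flat$ in (iii) satisfies \eqref{RH} and $\phi(\theta)z=0$. Suppose that the Neumann state, the subsonic solution of \eqref{RH} with $z=1$, is above ignition temperature. Since $R\theta=\tau(P-s^2\tau)$ is concave, so are all subsonic solutions with $0\le z\le1$. Then $U^\flat$ must be supersonic. The front that separates is thus a weak detonation, in which the reaction is either complete or quenched.
\end{rem}

\subsection{Discussion and open problems}

Large-data estimates for heat-conducting gas on the line \cite{J,LL} start from a finite relative entropy. No bound on that quantity is available here, because the width of the wave is not controlled. What is known is the mean entropy production, which is fixed by the end states. We derive a local energy bound from it by means of a cutoff that flattens where the gas is hot or fast (Lemma \ref{energy}). We then obtain a Harnack inequality for $\tau$ (Lemma \ref{harnack}).

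Several other ingredients are borrowed. The representation formula for $\tau$ and the estimate of the squared energy come from Kazhikhov and Shelukhin \cite{KS}. The effective velocity goes back to Kanel' \cite{K}, and the use of the stress as the smoother variable follows Hoff \cite{H}. Working directly with time-periodic functions, and treating their mean through the conservation laws, is in the spirit of Sandstede and Scheel \cite{SS}. The topological argument is a version of those of \cite{CMY,I}, which we give in full in the form we need. Alternative (iii) is analogous to the heteroclinic degeneracy of Chen, Walsh and Wheeler \cite{CWW} for monotone elliptic fronts.

We do not determine which alternative occurs. The computations of \cite{BHLZ} show a return to stability at high activation energy, which makes (iv) a natural possibility. As in \cite{AY}, (ii) does not assert that the least periods are unbounded. We do not know whether \eqref{apriori} is uniform in $T$, and we make no claim about uniqueness or stability of the waves on $\cC$.

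\medskip
\noindent{\bf Plan of the paper.} The bounds \eqref{apriori} are proved in Section \ref{sec:bounds}. Section \ref{sec:loc} completes the proof of Theorem \ref{bounds} and describes the possible loss of compactness. Section \ref{sec:fred} recasts the periodic problem as a Fredholm equation, and Section \ref{sec:bif} proves Theorem \ref{main}.

\section{A priori bounds: Proof of Theorem \ref{bounds}}\label{sec:bounds}

Enlarging $T_1$ and replacing $T$ by a multiple, we may assume that $1\le T\le T_1$. Constants depend only on $I_1$ and $T_1$ unless otherwise indicated. The strong maximum principle gives $0\le z\le1$, so that $0\le r\le C$.

\subsection{Averaged balance laws}

Put
$$E=c\theta+\tfrac12u^2,\qquad J=\sigma u+\frac{\kappa\theta_x}{\tau},\qquad S=c\log\theta+R\log\tau,\qquad
\dd=\frac{\kappa\theta_x^2}{\tau\theta^2}+\frac{\nu u_x^2}{\tau\theta}+\frac{qr}{\theta}.$$
Then
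\begin{equation}\label{bal}
DE=J_x+qr,\qquad DS=\Big(\frac{\kappa\theta_x}{\tau\theta}\Big)_x+\dd .
\end{equation}
We average \eqref{rNS} and \eqref{bal} in time and integrate from $+\infty$. With $Y=\av{sz+dz_x/\tau^2}$, this gives
\begin{gather}
\av u=-s\av\tau,\qquad \av\sigma=s^2\av\tau-P,\qquad \av{J+sE}+qY=sH,\qquad Y=s-\int_x^\infty\av r,\label{flux}\\
\Big\langle sS+\frac{\kappa\theta_x}{\tau\theta}\Big\rangle=sS_++\int_x^\infty\av\dd.\label{ent}
\end{gather}
Letting $x\to-\infty$, we find
\begin{equation}\label{total}
\int_\R\av r=s,\qquad\int_\R\av\dd=s(S_--S_+).
\end{equation}
The definition of $\dd$ gives
\begin{equation}\label{pt}
|u_x|/\tau\le C(\dd p)^{1/2},\qquad|\theta_x|/\tau\le C(\dd p\theta)^{1/2},\qquad|\sigma|\le C(\dd+p).
\end{equation}
Let $m(x)=\av{\log\tau}$. Since $u_x/\tau=D\log\tau$, the second relation in \eqref{flux} reads
\begin{equation}\label{m}
\av p+s^2\av\tau-P=\nu\av{u_x/\tau}=-s\nu m'.
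\end{equation}
By \eqref{pt} and Young's inequality, $\av{p+\tau}\le C(1+\av\dd)$. At a critical point of $m$, Jensen's inequality and \eqref{m} give $s^2e^m\le P$. The same holds at $\pm\infty$, so
\begin{equation}\label{mup}
m\le\log(P/s^2)\quad\text{on }\R.
\end{equation}

In Lemmas \ref{good}--\ref{harnack} we use the material coordinate $y=x+st$, in which $D=\partial_t$. Let $K$ be a $y$-interval with $|K|\ge1$. For every $t_1$, the bounds above give
\begin{equation}\label{rect}
\int_{t_1}^{t_1+T}\!\!\int_K(p+\tau+|\sigma|)\le C|K|,\qquad
\int_{t_1}^{t_1+T}\!\!\int_\R(\dd+r)\le C,\qquad
\int_{-\infty}^\infty\int_K\dd\le C|K|.
\end{equation}
The last bound holds because the strip $K\times\R$ meets each line $x=\text{const}$ in a time interval of length $|K|/s$.

\subsection{The local energy}

\begin{lem}\label{good}
Let $|K|=1$. Then $\int_K\tau\,dy\le C$ at all times. At any time at which $\int_K(\dd+p)\,dy\le A$, we have $E\le C(A)$ on $K$.
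\end{lem}

\begin{proof}
Fix $\varrho\in C_c^\infty(\R)$, and put $a=\int\varrho(y-y_0)\tau\,dy$ and $b=\int\varrho(y-y_0)u\,dy$. Then $a_{tt}=\int\varrho''\sigma$. By \eqref{rect}, $a$ and $a_{tt}$ are bounded in $L^1$ on each period, so $|a|+|a_t|\le C$. This proves the first claim.

Next, $\partial_{y_0}b=a_t$ and $b_t=-\int\varrho'\sigma$. Thus $b$ has bounded oscillation on sets of bounded diameter. The mean of $b(y_0+st,t)$ is $-s\int\varrho(x-y_0)\av\tau\,dx$, which is bounded. Hence $|b|\le C$, and so $\min_K|u|\le C$.

Finally, the Cauchy--Schwarz inequality gives $\min_K\theta\le C\int_Kp\int_K\tau$ and, on any interval $K'$,
\begin{equation}\label{osc}
\osc_{K'}\log\theta\le C\Big(\int_{K'}\dd\int_{K'}\tau\Big)^{1/2},\qquad
\osc_{K'}u+\osc_{K'}\sqrt\theta\le C\Big(\int_{K'}\dd\int_{K'}\tau\theta\Big)^{1/2}.
\end{equation}
These inequalities bound first $\theta$ and then $u$.
\end{proof}

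\begin{lem}\label{energy}
If $|K|=1$, then $\int_KE\,dy\le C$ at all times.
\end{lem}

\begin{proof}
From \eqref{pt} and the definition of $\dd$,
$$|J|\le CE^{1/2}(\dd+p),\qquad |J|\le C\tau^{-1/2}E(\dd^{1/2}+p^{1/2}),\qquad|E_y|\le C(\tau\dd)^{1/2}E.$$
Let $w=\psi(E)$, where $\psi(E)=(1+E)^{-1/2}$. Then $w_t=(\psi'J)_y+Q$ with $Q=-\psi''E_yJ+q\psi'r$, and
\begin{equation}\label{w}
\big(w+(1+E)|\psi'|\big)|J|\le C(\dd+p),\qquad|Q|\le C\big(\dd+(\dd p)^{1/2}+r\big).
\end{equation}
By \eqref{rect}, the integral of $|Q|$ over one period and over an interval of length $\ell\ge1$ is at most $C\ell^{1/2}$.

We first claim that there are $c_0,\ell_0>0$ such that
\begin{equation}\label{wlow}
\int_{K'}w\,dy\ge c_0|K'|\quad\text{at all times, whenever }|K'|\ge\ell_0.
\end{equation}
Let $\ell=|K'|$, and let $\zeta$ be a cutoff supported in $K'$ and equal to $1$ at distance at least $1$ from its ends. By \eqref{rect} and Lemma \ref{good}, on each unit interval we have $E\le C$ during at least half of every period. So the average of $\int\zeta w\,dy$ over any period is at least $(\ell-3)/C$. By \eqref{w}, its variation over the period is at most $C\ell^{1/2}$. This proves \eqref{wlow}.

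Now let $\ell\ge\ell_0+1$. Let $\mathcal M$ be the supremum of $\int_{K'}E\,dy$ over all times and all intervals of length $\ell$. It is finite because $U$ is bounded. Consider such an interval, which we may take centered at $y=0$, and a time interval of length $T$. Take a smooth $\varrho\ge0$ of integral one supported in $[-1,1]$, and define
$$\xi(y,t)=\int\varrho(y')\int_{y'}^yw(y'',t)\,dy''\,dy'.$$
Then $\xi_y=w$ and $|\xi|\le|y|+1$. By \eqref{wlow}, $|\xi|\le3\ell$ implies $|y|\le C_0\ell$, where $C_0=1+3/c_0$. Moreover
$$\xi_t=\psi'J+\beta,\qquad\beta=-\int\varrho\,\psi'J\,dy'+\int\varrho(y')\int_{y'}^yQ\,dy''\,dy',\qquad
\int\sup_{|y|\le C_0\ell}|\beta|\,dt\le C\ell^{1/2}.$$
Let $\zeta$ now be a cutoff equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. The function $e(t)=\int\zeta(\xi/\ell)E\,dy$ dominates $\int_{|y|\le\ell}E\,dy$, and
$$e'=\frac1\ell\int\zeta'(\xi/\ell)\big(E\psi'J-wJ+\beta E\big)\,dy+q\int\zeta(\xi/\ell)\,r\,dy.$$
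By \eqref{w} and \eqref{rect}, $\int|e'|\,dt\le C+C\ell^{-1/2}\mathcal M$, with $C$ independent of $\ell$. By \eqref{rect} and Lemma \ref{good}, $e\le C(\ell)$ at some time in the period. Hence $\mathcal M\le C(\ell)+C\ell^{-1/2}\mathcal M$, and it suffices to fix $\ell$ large.
\end{proof}

\subsection{Specific volume and temperature}

\begin{lem}\label{harnack}
We have $C^{-1}e^{m(x)}\le\tau(x,t)\le Ce^{m(x)}$.
\end{lem}

\begin{proof}
Let $B_y(t',t)=\exp\big(\nu^{-1}\int_{t'}^t\sigma(y,\cdot)\big)$. Along a particle path $\nu\tau_t=\sigma\tau+R\theta$, and $\sigma\to-p_+<0$ as $t\to-\infty$. Therefore
\begin{equation}\label{rep}
\tau(y,t)=\frac R\nu\int_{-\infty}^t\theta(y,t')B_y(t',t)\,dt',\qquad
\tau(y,t')B_y(t',t)\le\tau(y,t)\quad(t'\le t).
\end{equation}
Let $|K|=1$. Since $u_t=\sigma_y$ and $\int_K|u|\le C$, we have $B_{y_1}\le CB_{y_2}$ for all $y_1,y_2\in K$ and all $t'\le t$.

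By \eqref{rect} we can divide $K$ into at most $1+C/\delta$ closed intervals $K'$ with $\int_{-\infty}^\infty\int_{K'}\dd\le\delta$. Fix one of them and let $\tau^*(t)=\max_{K'}\tau$. For $y_1,y_2\in K'$, \eqref{osc} and Lemma \ref{energy} give
$$\theta(y_1,t')\le2\theta(y_2,t')+C\tau^*(t')\int_{K'}\dd(y,t')\,dy.$$
By \eqref{rep} and the comparability of the $B_y$, also $\tau^*(t')B_{y_1}(t',t)\le C\tau^*(t)$. Inserting both inequalities in the formula for $\tau(y_1,t)$, we get
$$\tau(y_1,t)\le C\tau(y_2,t)+C\delta\tau^*(t).$$
For a fixed small $\delta$ this gives $\max_{K'}\tau\le C\min_{K'}\tau$. Chaining the subintervals, we find that at each time the values of $\tau$ at points a bounded distance apart are comparable.

If $0\le t-t'\le T$, averaging $\log B_y$ over $K$ and using \eqref{rect} shows that $B_y(t',t)\ge1/C$. So $\tau(y,t')\le C\tau(y,t)$. By the spatial comparison, the same inequality holds at fixed $x$. Since $\tau(x,\cdot)$ has period $T$, all its values are comparable.
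\end{proof}

We now return to the coordinate $x$.

\begin{lem}\label{lower}
We have $C^{-1}\le\tau\le C$ and $\theta\ge C^{-1}$. At some time $t_0$, $E\le C$ on all of $\R$.
\end{lem}

\begin{proof}
The upper bound on $\tau$ follows from \eqref{mup}. Let $n(x)=\av{\log\theta}$. By Lemma \ref{harnack},
$$|n'|\le C\big(e^m\av\dd\big)^{1/2},\qquad|\av{\theta_x/(\tau\theta)}|\le C\big(e^{-m}\av\dd\big)^{1/2}.$$
Define $n_0$ by $cn_0+R\log(P/s^2)=S_+-1$, so that $n_0<\log\theta_+$. Wherever $n\le n_0$ we have $\av S\le S_+-1$, and \eqref{ent} forces $\av{\kappa\theta_x/(\tau\theta)}\ge s$. At such points $e^m\le C\av\dd$, and hence $|n'|\le C\av\dd$. By \eqref{total}, $n\ge n_0-C$ everywhere. At a critical point of $m$, \eqref{m} gives $P\ge\av p\ge Re^{n-m}$. Thus $m\ge-C$, and $\tau\ge1/C$.

Since $\av S\ge-C$ and $S\le C(1+\theta)$, the integral of $\av{|S|}$ over a unit interval is bounded. By \eqref{bal}, smooth local averages of $S$ then have bounded variation over a period. They are therefore bounded at all times. Choose $t_0$ with $\int_\R\dd(x,t_0)\,dx\le C$. By \eqref{osc} and Lemma \ref{energy}, $|\log\theta|+|u|\le C$ on $\R$ at time $t_0$. Finally, $\sigma u_x\ge-R^2\theta^2/(4\nu\tau)$, so
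$$cD(1/\theta)-\big(\kappa\tau^{-1}(1/\theta)_x\big)_x\le R^2/(4\nu\tau)\le C.$$
The maximum principle on $[t_0,t_0+T]$ gives $\theta\ge1/C$.
\end{proof}

\subsection{Regularity}\label{sec:reg}

\begin{proof}[Proof of \eqref{apriori}]
By \eqref{osc}, $\|\theta(t)\|_{L^\infty(\R)}\le C+C\int_\R\dd\,dx$, and this has bounded integral over a period. Let $\zeta=1/\cosh(x-x_0)$. Multiply the equation for $E$ by $\zeta E$ and the equation for $u$ by $\zeta u^3$, and use
$$E_xJ\ge C^{-1}\theta_x^2-C(u^2u_x^2+\theta^2u^2),\qquad u^2u_x\sigma\ge C^{-1}u^2u_x^2-C\theta^2u^2.$$
Since $|\zeta'|\le\zeta$, the terms containing $\zeta'$ are absorbed by Young's inequality. For a large fixed $A$, the function $e=\int\zeta(E^2+Au^4)\,dx$ satisfies
$$e'+C^{-1}\int\zeta(\theta_x^2+u^2u_x^2)\,dx\le C(1+\|\theta\|_{L^\infty})e+C.$$
We apply Gronwall's lemma from $t_0$. In the rest of the proof, norms are taken over one period and a unit interval, and the bounds are uniform in the interval. We obtain bounds for $\theta_x$ in $L^2$ and for $E$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6$.

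The effective velocity $v=u-\nu(\log\tau)_x$ solves the damped transport equation
\begin{equation}\label{eff}
Dv+pv/\nu=pu/\nu-R\theta_x/\tau,\qquad p\ge1/C.
\end{equation}
Its right side is bounded in $L^2$. Integrating along particle paths from $t=-\infty$, we bound $v$, and hence $\tau_x$, in $L^\infty_tL^2_x$. Since $|u_x|\le C(\dd\theta)^{1/2}$, the derivative $\tau_t=u_x+s\tau_x$ is bounded in $L^2_tL^1_x$. These two bounds give a H\"older bound for $\tau$.

We can now use the interior estimates for parabolic equations in divergence form with H\"older coefficients \cite{Kr,Li}. As $p$ is bounded in $L^6$, so is $u_x$, and $u$ is bounded in a H\"older norm. The source $\sigma u_x+qr$ is then bounded in $L^3$, which gives a H\"older bound for $\theta$. The Schauder estimates give H\"older bounds for $u_x,\theta_x,z_x$. Equation \eqref{eff}, applied to differences of translates, gives one for $\tau_x$. In the same way, H\"older bounds on the $x$-derivatives of $U$ up to order $j$ give such bounds on $\partial_x^{j+1}(u,\theta,z)$, and then, by \eqref{eff}, on $\partial_x^{j+1}\tau$. Time derivatives are read from \eqref{rNS}.
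\end{proof}

\section{Localization and compactness}\label{sec:loc}

\subsection{The stress formulation}

Let $W=(\sigma,\theta,z)$ and $g=(\sigma\tau+R\theta)/\nu$. For a solution of \eqref{rNS} we have $g=u_x$, and hence
\begin{equation}\label{stress}
D\tau=g,\qquad
F:=\begin{pmatrix}
\nu^{-1}(\tau D\sigma+RD\theta+\sigma g)-\sigma_{xx}\\
cD\theta-(\kappa\theta_x/\tau)_x-\sigma g-qr\\
Dz-(dz_x/\tau^2)_x+r
\end{pmatrix}=0.
\end{equation}
Whenever $D\tau=g$, the first component is $F_1=Dg-\sigma_{xx}$. The principal part of $F$ is the triangular parabolic operator $A(\tau)\partial_t-B(\tau)\partial_x^2$, where
$$A=\begin{pmatrix}\tau/\nu&R/\nu&0\\0&c&0\\0&0&1\end{pmatrix},\qquad B=\operatorname{diag}(1,\kappa/\tau,d/\tau^2).$$
The velocity of a detonation is recovered from
\begin{equation}\label{u}
u=-s\av\tau+\partial_t^{-1}(\sigma_x+sg),
\end{equation}
where $\partial_t^{-1}$ discards the mean and takes the primitive of mean zero.

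\begin{lem}\label{hyp}
Let $\xi\in\R$, $\Re\lambda\ge0$ and $\lambda\ne0$. The linearization of \eqref{stress} at $U_\pm$ has no nonzero solution of the form $e^{\lambda t+i\xi x}(\dot\tau,\dot\sigma,\dot\theta,\dot z)$.
\end{lem}

\begin{proof}
The equation for $\dot z$ decouples and gives $\dot z=0$. If $\xi=0$, we find in turn that $\dot g,\dot\tau,\dot\theta,\dot\sigma$ vanish. If $\xi\ne0$, setting $\dot u=\dot g/(i\xi)$ gives a solution of the linearization of \eqref{rNS}. Its energy identity, with coefficients evaluated at $U_\pm$, is
$$\Re\lambda\Big(\frac p\tau|\dot\tau|^2+|\dot u|^2+\frac c\theta|\dot\theta|^2\Big)+\xi^2\Big(\frac\nu\tau|\dot u|^2+\frac\kappa{\tau\theta}|\dot\theta|^2\Big)=0.$$
So $\dot u=\dot\theta=0$, and the momentum equation gives $\dot\sigma=\dot\tau=0$.
\end{proof}

\subsection{Exponential decay}

The next lemma completes the proof of Theorem \ref{bounds}.

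\begin{lem}\label{tail}
There are $\delta,\eta,C_\alpha>0$, depending only on $I_1$ and $T_1$, with the following property. If a detonation satisfies $|U-U_\pm|\le\delta$ for $\pm(x-x_0)\ge0$, then $|\partial^\alpha(U-U_\pm)|\le C_\alpha e^{-\eta|x-x_0|}$ there.
\end{lem}

\begin{proof}
Let $e(x)=\max_t(|\tau-\tau_\pm|+|W-W_\pm|+|W_x|)$. By \eqref{u}, $|u-u_\pm|\le Ce$. By \eqref{apriori} and interpolation, $e$ and $\tau_x$ are uniformly small on the half-line when $\delta$ is small. We claim that, for small $\delta$ and large $\ell$,
$$e(x)\le\tfrac12\max_{[x-\ell,x+\ell]}e$$
whenever $[x-\ell,x+\ell]$ lies in the half-line. Iteration then gives exponential decay of $e$, and interpolation gives the lemma.

If the claim is false, there are counterexamples with $\delta_n\to0$ and $\ell_n\to\infty$. We may assume that $x=0$ and that the parameters and periods converge. Divide $(\tau-\tau_\pm,W-W_\pm)$ by $\max_{[-\ell_n,\ell_n]}e$. Since $AW_t-BW_{xx}=O(e)$, the interior estimates show that, along a subsequence, the normalized $W$ and $W_x$ converge locally uniformly. So does the normalized $\tau$, by the damped equation
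$$(\nu D-\sigma)(\tau-\tau_\pm)=\tau_\pm(\sigma-\sigma_\pm)+R(\theta-\theta_\pm).$$
The limit is a nonzero bounded periodic solution of the linearization of \eqref{stress} at $U_\pm$.

Each of its nonconstant Fourier modes in $t$ is a bounded solution of a constant-coefficient system in $x$, and so vanishes by Lemma \ref{hyp}. By \eqref{flux}, its mean solves the linearization of \eqref{tw}. At $U_-$ this system is hyperbolic. At $U_+$ we have $r=0$ and $Y=s$ on the half-line, so the $Y$-component vanishes, and the remaining system is hyperbolic. Thus the mean vanishes too, a contradiction.
\end{proof}

In particular, convergence of triples implies convergence of all derivatives, with an exponential weight.

\subsection{Compactness or splitting}

\begin{lem}\label{split}
Let $(\e_n,T_n,U_n)$ be triples with $(\e_n,T_n)\to(\e,T)\in I\times(0,\infty)$. Along a subsequence, either the triples converge, or translates of $U_n$ converge locally uniformly to a periodic front with $U^\flat\ne U_\pm$.
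\end{lem}

\begin{proof}
We first observe that a periodic solution satisfying \eqref{apriori} with $\dd\equiv0$ is constant. Indeed $u_x=\theta_x=r=0$, so $\theta$ is constant and $\tau$ is a function of $x+st$. In $u_t=-p_x$ the left side depends only on $t$ and the right side only on $x+st$. Both are therefore constant, and they vanish by periodicity. Finally, $z$ is a bounded entire solution of a heat equation with constant drift, and so is constant.

Take $\delta$ as in Lemma \ref{tail}, smaller than the distances from $U_-$ to $U_+$ and to the other solution of \eqref{RH} with $z=0$. Translate $U_n$ so that $x=0$ is the largest point at which $\max_t|U_n-U_+|=\delta$. By \eqref{apriori} and Lemma \ref{tail}, a subsequence converges in $C^\infty_{\rm loc}$ to a nonconstant $T$-periodic solution $U$ that tends to $U_+$ at $+\infty$. It satisfies \eqref{flux} and \eqref{ent}, and $0<\int_\R\av\dd<\infty$.

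Every limit of translates of $U$ toward $-\infty$ has $\dd\equiv0$. It is therefore a constant solution of \eqref{RH} with $sz=Y(-\infty)$ and $\phi(\theta)z=0$. There are at most two such states, and the set of limits is connected. Hence $U$ is a front. By \eqref{ent}, $s(S^\flat-S_+)=\int_\R\av\dd>0$, so $U^\flat\ne U_+$.

Suppose that $U^\flat=U_-$. Then $U$ satisfies \eqref{total}, so no part of either integral is lost in the limit. We claim that there is $x_0$ such that $|U_n-U_-|\le\delta$ for $x\le x_0$ and all large $n$. Otherwise, along a subsequence, there are $x_n\to-\infty$ with $\max_t|U_n(x_n,\cdot)-U_-|=\delta$. A limit of $U_n(x_n+\cdot,\cdot)$ then has $\dd\equiv0$ and $Y\equiv0$. It is a solution of \eqref{RH} with $z=0$ at distance $\delta$ from $U_-$, which is impossible.

By Lemma \ref{tail}, $U_n\to U$ uniformly, with uniform exponential tails. The translations that restore \eqref{phase} therefore converge as well.
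\end{proof}

\section{Fredholm formulation}\label{sec:fred}

\subsection{The nonlinear map}

We rescale time so that $t\in\TT=\R/2\pi\mathbb Z$. Then $\partial_t$ becomes $\omega\partial_t$, with $\omega=2\pi/T$, and we put $\mu=(\e,\omega)$. We use the following spaces of functions on $\R\times\TT$, with the natural supremum norms:
\begin{align*}
\cY_a&=\{V:\ (1+|x|)^a\|V\|_{L^4((x,x+1)\times\TT)}\in C_0(\R)\},\\
\cZ_a&=\{V:\ V,V_t,V_x,V_{xx}\in\cY_a\},\\
\cX_a&=\{V:\ (1+|x|)^a(V,V_x)\in C_0(\R\times\TT)\}.
\end{align*}
Time translations act on them isometrically and strongly continuously. If $V\in\cZ_a$, then $V$ and $V_x$ satisfy weighted H\"older bounds. In particular $\cZ_3\subset\cX_2$ compactly.

Write $W=(1-\chi)W_-+\chi W_++V$, with $V\in\cX_2$ and $\theta>0$. We \emph{define} $\tau$ as the unique bounded solution of $D\tau=g$, namely
$$\tau(x,t)=\frac R\nu\int_0^\infty\theta(x+sh,t-\omega h)\exp\Big(\frac1\nu\int_0^h\sigma(x+sh',t-\omega h')\,dh'\Big)dh.$$
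Since $\sigma_\pm<0$ and $V$ is integrable along these lines, the kernel decays exponentially in $h$ and preserves algebraic weights. So $\tau$ is positive and Lipschitz. If $\tau^0$ corresponds to $V=0$, then $V\mapsto\tau-\tau^0$ is smooth in $\cX_a$ for $a\ge2$. By the H\"older bounds, its derivative, as an operator from $\cZ_3$ to $\cX_3$, is norm-continuous jointly in $(\mu,V)$. We shall not need differentiability in $\mu$.

The time mean of $F$ is degenerate at infinity because of the conservation laws. We correct it by adding their integrated forms. Define $u$ by \eqref{u}, then $E,J,Y$ as before, and set
$$\Phi_1=\av{\sigma-s^2\tau}+P,\qquad\Phi_2=\av{J+sE}+qY-sH,\qquad\Phi_3=s-Y-\int_x^\infty\av r,$$
$$G(\mu,V)=F+(\Phi_1,\Phi_2,-\chi\Phi_3).$$
Because $\theta_+<\theta_i$, the rate $r$ vanishes for large $x$, locally uniformly in $V$. The map $G$ takes its domain in $\cZ_3$ into $\cY_3$ and commutes with time translations. Both $G$ and $G'=\partial_VG$ are continuous in $(\mu,V)$.

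\begin{lem}\label{equiv}
The zeros of $G$ in $\cZ_3$ correspond homeomorphically to the detonations of period $2\pi/\omega$.
\end{lem}

\begin{proof}
A detonation gives a zero, by Theorem \ref{bounds} and \eqref{flux}. Conversely, let $G=0$. We have $\av{F_1}=-\Phi_1''$ and $\av{F_3}=\Phi_3'$. Thus $\Phi_1''=\Phi_1$ and $\Phi_3'=\chi\Phi_3$. These functions are bounded, so they vanish, and $F_1=F_3=0$.

From $Dg=\sigma_{xx}$, $\av g=-s\av\tau'$ and \eqref{u} we get $u_x=g$. Then $Du=\sigma_x-\Phi_1'=\sigma_x$. It follows that $F_2=DE-J_x-qr$, and so $\av{F_2}=-\Phi_2'$. Hence $\Phi_2'=\Phi_2$, so $\Phi_2=0$ and $F_2=0$. Thus $U$ solves \eqref{rNS}, and it is smooth by the bootstrap of Section \ref{sec:reg}. The two topologies agree by Lemma \ref{tail}.
\end{proof}

Let $\cA(\tau)=A(\tau)(\omega\partial_t+1)-B(\tau)\partial_x^2$. This operator is triangular, and its diagonal entries are damped scalar parabolic operators with Lipschitz coefficients. By the maximum principle and the interior $L^4$ estimates, it is an isomorphism from $\cZ_a$ onto $\cY_a$. We set
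$$f(\mu,V)=\cA(\tau^0)\cA(\tau)^{-1}G(\mu,V),\qquad\Lambda(\mu)=G'(\mu,0).$$
The map $f$ has the same zeros, symmetry and continuity properties as $G$.

\begin{lem}\label{compact}
We have $f=\Lambda(\mu)V+\cN(\mu,V)$, where $\cN$ maps a neighborhood of each point $(\mu,V)$, $V\in\cZ_3$, to a precompact subset of $\cY_3$.
\end{lem}

\begin{proof}
Write $G=\cA(\tau)V+b(V)$. The term $b$ involves only $V,V_x,\tau,\tau_x$, and it is smooth from $\cX_2$ to $\cY_2$. Then $\Lambda=\cA(\tau^0)+b'(0)$ and
$$\cN=\big(\cA(\tau^0)-\cA(\tau)\big)\cA(\tau)^{-1}b(V)+\big(b(V)-b'(0)V\big).$$
The function $b(0)$ decays exponentially, and $\chi\int_x^\infty\av r$ has compact support. Every other term is at least a product of two factors that decay like $|x|^{-2}$ when $V\in\cX_2$. So $\cN$ is continuous in $(\mu,V)$ from $\cX_2$ to $\cY_3$. It remains to recall that $\cZ_3\subset\cX_2$ compactly.
\end{proof}

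\subsection{The linearized map}

\begin{lem}\label{modes}
Let $\bar V=0$, or let $\bar V$ correspond to a steady detonation. Then $G'(\mu,\bar V)$ preserves the Fourier modes in $t$, and the following hold, with constants locally uniform in the parameters.
\begin{itemize}
\item[\rm(a)] For large $k_0$, it is invertible on the subspace of functions with modes $|k|>k_0$.
\item[\rm(b)] On mode $k\ne0$ it acts as $M(\e,ik\omega)$, where $M(\e,\lambda)$ is analytic in $\lambda$. For $\Re\lambda\ge0$ and $\lambda\ne0$, $M$ is Fredholm of index zero, and it is invertible if $|\lambda|\ge\lambda_1$, for some $\lambda_1$. At a steady detonation, its singular points in this region are the eigenvalues of $L$, with the same multiplicities.
\item[\rm(c)] On mode zero it is Fredholm of index one. At a steady detonation satisfying {\rm(H4)}, it is onto and its kernel is spanned by $\bar W'$.
\end{itemize}
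\end{lem}

\begin{proof}
We have $G'=\cA+b_1$, with $b_1$ bounded from $\cX_3$ to $\cY_3$. If $V$ has only modes $|k|>k_0$, its Fej\'er mean of order $k_0$ vanishes. The H\"older bounds then give $\|V\|_{\cX_3}\le Ck_0^{-\alpha}\|V\|_{\cZ_3}$ for some $\alpha>0$. This proves (a).

For (b) and (c) we use Palmer's theorem \cite{P}. If a matrix $\mathbb A(x)$ has hyperbolic limits $\mathbb A_\pm$, then $\partial_x-\mathbb A$ is Fredholm and its kernel decays exponentially. Its index is the number of unstable eigenvalues of $\mathbb A_-$ minus that of $\mathbb A_+$. The proof, by exponential dichotomies on half-lines, applies unchanged in our weighted spaces.

(b) The operator $M$ is the linearization of $F$ with $\lambda$ in place of $\omega\partial_t$, in which $\dot\tau$ is eliminated through
$$(\nu\lambda-\nu s\partial_x-\sigma)\dot\tau=\tau\dot\sigma+R\dot\theta.$$
This equation is uniquely solvable, analytically in $\lambda$, with bounds uniform in $\Re\lambda\ge0$. The parabolic resolvent estimate for $A(\lambda+1)-B\partial_x^2$ therefore makes $M$ invertible for large $|\lambda|$. Since $s\ne0$, $M$ is equivalent to a first-order system for $(\dot\tau,\dot W,\dot W_x)\in\C^7$. Its limits are hyperbolic by Lemma \ref{hyp}. So $M$ is Fredholm, and its index is zero by connectedness.

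At a steady detonation, we pass from an eigenfunction of $L$ to $\ker M$ by linearizing the definition of $\sigma$. We pass back by $\dot u=\lambda^{-1}(\dot\sigma_x+s\dot g)$. These maps are analytic in $\lambda\ne0$. They are mutually inverse on solutions, and also on solutions modulo $(\lambda-\lambda_*)^j$, that is, on Jordan chains at $\lambda_*$. All these functions are smooth and decay exponentially. So the multiplicities agree.

(c) For time-independent $V$ we have $u=-s\tau$, and the computation in Lemma \ref{equiv} gives
\begin{equation}\label{zero}
G_1=(1-\partial_x^2)\Phi_1,\qquad G_3=(\partial_x-\chi)\Phi_3,\qquad G_2=(1-\partial_x)\Phi_2+u\Phi_1'-q\Phi_3'.
\end{equation}
The term $\chi\int_x^\infty\dot r$ is compact and may be dropped in computing the index. What remains is again a system in seven unknowns. At either end the equation for $\dot z$ decouples, and it has one stable and one unstable exponent. At $+\infty$ these are $-s\tau_+^2/d$ and $1$. By \eqref{zero}, the other five exponents are $1,1,-1$ and the two eigenvalues of the $(\tau,\theta)$ block of \eqref{tw}. There are thus four unstable exponents at $-\infty$ and three at $+\infty$, and the index is one.

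At a steady detonation, \eqref{zero} shows that an element of the kernel annihilates the linearized $\Phi_j$. It is then a solution of the linearization of \eqref{tw} that decays at both ends. By (H4) it is a multiple of $\bar W'$.
\end{proof}

From now on we restrict $V$ to the hyperplane \eqref{phase} of $\cZ_3$. Then $\Lambda(\mu)$ is Fredholm, with index zero on each mode. Since $\int\bar z'\,dx=1$, the linearization at a steady detonation satisfying (H4) is invertible on mode zero. By the implicit function theorem, such a detonation is locally the only steady zero for each $\mu$.

\begin{lem}\label{limit}
Let galloping zeros $(\mu_n,V_n)$ converge to a steady zero $(\mu,\bar V)$. Then $ik\omega$ is an eigenvalue of $L$ for some $k\ge1$. Moreover, the $V_n$ cannot have periods $2\pi/k_n$ with $k_n\to\infty$.
\end{lem}

\begin{proof}
Let $\tilde V_n=V_n-\av{V_n}\ne0$. Since $G(\mu_n,V_n)-G(\mu_n,\av{V_n})$ does not depend on time, its oscillating part vanishes. Hence $G'(\mu,\bar V)\tilde V_n=o(\|\tilde V_n\|)$. Both claims follow from Lemma \ref{modes}(a) and (b).
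\end{proof}

\section{Bifurcation: Proof of Theorem \ref{main}}\label{sec:bif}

\subsection{The crossing number}

Let $M$ be a continuous family of complex Fredholm operators of index zero over a compact contractible set. Choose a finite-dimensional subspace $\cE$ transverse to all the ranges. The spaces $M^{-1}\cE$ form a trivial bundle of rank $\dim\cE$. The determinant of $M:M^{-1}\cE\to\cE$ is then a continuous function $\det M$, which vanishes exactly where $M$ is singular. It is unique up to a nowhere vanishing factor, so its winding numbers are well defined. They are unchanged by small perturbations and by composition with invertible families. For a family analytic in $\lambda$, the winding number about an isolated singular point is its multiplicity \cite{GS}.

Let $M(\e,\lambda)$ be the family of Lemma \ref{modes} at $\bar U^\e$, $\e\in I_0$.

\begin{lem}\label{cross}
The function $\det M(\e,i\omega)$ has nonzero winding number around the rectangle $I_0\times[\lambda_0,\lambda_1]$.
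\end{lem}

\begin{proof}
Consider the solid $I_0\times\{\Re\lambda\ge0,\ \lambda_0\le|\lambda|\le\lambda_1\}$. The function $\det M$ does not vanish on its edges, so the oriented winding numbers around its six faces add up to zero. The two curved faces contain no zeros. The faces $\e=\e_0$ and $\e=\e_1$ together contribute $\pm(N(\e_1)-N(\e_0))\ne0$. The two remaining faces are exchanged by complex conjugation, so their winding numbers have the same absolute value. Hence neither is zero.
\end{proof}

\subsection{The degree argument}

Let $\bar V^\e$ correspond to $\bar U^\e$, normalized by \eqref{phase}. Let $\cH_k$ be the set of points $(\e,\omega,\bar V^\e)$, with $\e\in I_0$ and $\omega>0$, for which $ik\omega$ is an eigenvalue of $L(\e)$. Identifying triples with zeros of $f$, put
$$\cH=\bigcup_{k\ge1}\cH_k,\qquad\Sigma=\overline\cG\cup\cH.$$
The set $\cH_1$ is compact, and $\cH$ is closed and lies over $(\e_0,\e_1)$. By Lemmas \ref{compact} and \ref{modes}, $\Sigma$ is locally compact. By Lemma \ref{limit} and the local uniqueness of $\bar V^\e$, $\cH$ is relatively open among the steady points of $\Sigma$.

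\begin{lem}\label{degree}
There is no compact, relatively open subset $\cK$ of $\Sigma$ that contains $\cH_1$ and has all its steady points in $\cH$.
\end{lem}

\begin{proof}
Suppose that $\cK$ exists. It is invariant under time translations, because $\TT$ is connected.

\emph{Step 1: a homotopy.} Extend $\bar V^\e$ by constants outside $I_0$, and take $V-\bar V^\e$ as the new unknown $V$. Lemma \ref{compact} remains true. Choose a bounded invariant open neighborhood $\Omega$ of $\cK$ so small that $\overline\Omega\cap\Sigma=\cK$, that $\cN$ is compact on $\overline\Omega$, and that all steady zeros in $\overline\Omega$ have $V=0$. Choose a finite union $O$ of open rectangles, relatively compact in $(\e_0,\e_1)\times(0,\infty)$, with
$$\cK\cap\cH\subset O\times\{0\},\qquad\overline O\times\{0\}\subset\Omega.$$
Then $f'(\mu,0)$ is invertible for $\mu\in\partial O$. On mode zero it is invertible whenever $\e\in I_0$.

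Put $f_\beta=(1-\beta)f+\beta f'(\mu,0)V$ for $0\le\beta\le1$. For small $\delta>0$, every zero of $f$ in $\overline\Omega$ with $\|V\|=\delta$ has $\mu\in O$, by compactness of $\cK$. Also, if $\mu\in\overline O$, $\|V\|=\delta$ and $f_\beta=0$, then $\mu\notin\partial O$ and $V$ depends on time. Consider first the maps
$$(\|V\|-a,\ f)\quad\text{on }\Omega,$$
as $a$ decreases from a large value to $\delta$, and then the maps
$$(\|V\|-\delta,\ f_\beta)\quad\text{on }O\times\{\|V\|<2\delta\},$$
as $\beta$ goes from $0$ to $1$. All these maps are equivariant. The first has no zeros, and the two stages have the same zeros at their junction. Throughout, the zeros avoid the boundary of the domain and the time-independent functions.

\emph{Step 2: reduction to finite dimensions.} Each $f_\beta$ is $\Lambda(\mu)$ plus a compact map. So the maps above are proper on the closures of their domains, and their zeros still avoid the same closed sets after a uniformly small change of the compact part.

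On compact subsets of $\cY_3$, the identity is a uniform limit of equivariant operators of finite rank: truncate in $x$, average over short $x$-intervals, and take Fej\'er means in $t$. We compose the compact parts with such an operator. Let $\cE$ be an invariant finite-dimensional subspace that contains its range and is transverse to the range of $\Lambda(\mu)$, for $\mu$ in a closed rectangle containing all the parameters involved. All zeros now lie in the bundle $\Lambda(\mu)^{-1}\cE$. Each mode of this bundle is trivial and has the same dimension as the corresponding mode of $\cE$.

We thus obtain equivariant maps from open subsets of $\R^2\times\cE$ to $\R\times\cE$, with the properties listed in Step 1. The second component of the last map is linear, of the form $\bigoplus_ka_k(\mu)$. If the approximation is close enough, $\det a_0$ has a constant sign for $\e\in I_0$. For $k\ge1$ the map $a_k$ is complex linear. Let $w_k$ be the winding number of $\det a_k$ along $\partial O$. On mode one, $f'(\mu,0)$ is $M(\e,i\omega)$ composed with an invertible family, and $O$ contains all its singular points. So $w_1\ne0$ by Lemma \ref{cross}.

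\emph{Step 3: counting zeros.} Write $\cE=\cE_0\oplus\C^n$, where $\TT$ acts trivially on $\cE_0$ and with weights $k_1,\dots,k_n\ge1$ on the coordinates $v_1,\dots,v_n$. In the domain, substitute $v_j=\zeta_j^{k_j}$. The action of weight one on $\zeta$ is free for $\zeta\ne0$. Each of our maps therefore defines a section of a vector bundle over an open subset of
$$\R^2\times\cE_0\times(\C^n\setminus0)/\TT\simeq\R^2\times\cE_0\times(0,\infty)\times\C P^{n-1}.$$
The base and the bundle are oriented. The dimension and the rank both equal $1+\dim\cE_0+2n$. The zero sets are compact, so the algebraic number of zeros is defined and is constant along the homotopy. It is zero for the first map.

We compute it for the last map. We may replace the norm by the Euclidean one. We may also deform the $a_k$, $k\ge1$, inside $O$ so that the determinants have finitely many zeros, all nondegenerate and distinct. Since the determinant identifies $\pi_1(GL_j(\C))$ with $\mathbb Z$, we may arrange that near such a zero $a_k=\operatorname{diag}(h,1,\dots,1)$, where $h(\mu)$ has degree $\pm1$. Suppose that $h$ multiplies $v_1$, so that $k=k_1$. In the chart $\zeta_1>0$, the local degree of the section is $(\deg h)\,k_2\cdots k_n$, up to the sign of $\det a_0$ and a fixed orientation sign. Summing, and dividing by $k_1\cdots k_n$, we get $\sum_kw_k/k=0$.

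Our maps preserve the subspace of functions of period $2\pi/j$, for each $j\ge1$. The same count in that subspace gives
$$\sum_{k:\ j\mid k}\frac{w_k}k=0\qquad\text{for all }j\ge1.$$
Only finitely many $k$ occur, so downward induction on $j$ shows that every $w_k$ is zero. This contradicts $w_1\ne0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
In a locally compact metric space, a compact component has arbitrarily small compact open neighborhoods. Suppose that every component of $\Sigma$ meeting $\cH_1$ were compact, with all its steady points in $\cH$. The steady points of $\Sigma\setminus\cH$ form a closed set, so we could choose these neighborhoods to avoid them. Finitely many would cover $\cH_1$, and their union would contradict Lemma \ref{degree}. Hence some point $(\e_*,\omega_*,\bar V^{\e_*})\in\cH_1$ has a component $\cC$ in $\Sigma$ that is noncompact or contains a steady point outside $\cH$.

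The neutral values fill no interval, and each fiber of $\cH$ over $I_0$ is countable. So $\cH$ is totally disconnected. The set $\cC$ is connected, locally compact, and not a point. Thus every neighborhood of each of its points contains a connected subset of $\cC$ with more than one point. Near a point of $\cH$, such a subset must meet $\cG$. It follows that $\cC\subset\overline\cG$, and that $\cC$ is a component of $\overline\cG$.

If $\cC$ contains a steady point outside $\cH$, then (iv) holds by Lemma \ref{limit}. Otherwise $\cC$ is noncompact. Assume that (i) and (ii) fail. The steady points of $\cC$ then form a compact subset of $\cH$. So $\cC$ contains galloping triples $(\e_n,T_n,U_n)$ with no convergent subsequence, and we may assume that $\e_n\to\e\in I$ and $T_n\to T\in[0,\infty)$.

If $T>0$, Lemma \ref{split} gives (iii). If $T=0$, choose integers $k_n\to\infty$ with $k_nT_n\to1$, and apply Lemma \ref{split} to $(\e_n,k_nT_n,U_n)$. A limit of these triples would be steady, which Lemma \ref{limit} forbids. So (iii) holds in this case too.
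\end{proof}

\end{document}
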